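\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Two dimensional NLS with random radial data]{Two Dimensional NLS Equation With Random Radial Data: A Proof Without Local Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Deng's theorem on almost sure global well-posedness and invariance of the Gibbs measure for the radial nonlinear Schr\"odinger equation with harmonic potential in the plane. The solution is constructed from the invariance of the truncated measures and one Strichartz estimate. Its nonlinear smoothing is then read off from its law at fixed times. No multilinear estimate is needed, and the defocusing power may be any real $p>1$. Scattering for the equation without potential follows for every real $p\geq3$.
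\end{abstract}

\maketitle

\section{Introduction}

Deng \cite{De12} constructed a global flow for the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nlsh}
\ii\partial_tu+(\Delta-|x|^2)u=\pm|u|^{p-1}u
\end{equation}
on $\R\times\R^2$, for random radial data just below $L^2$, and showed that it preserves the Gibbs measure. His theorem covers odd integers $p\geq3$ in the defocusing case (sign $+$) and $1<p<3$ in the focusing case (sign $-$). In the defocusing case the nonlinear part of the solution gains almost one derivative, and the lens transform yields almost sure scattering for
\begin{equation}\label{nls}
\ii\partial_tu+\Delta u=|u|^{p-1}u.
\end{equation}
Our aim is to prove these results, with the same function spaces, by a much shorter argument. The argument does not need $p$ to be an integer, and so it also removes a restriction which was expected in \cite{De12} to be unnecessary.

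\subsection{Earlier work and the idea of the proof}

The proof in \cite{De12} follows the scheme of Bourgain \cite{Bo94}, as does the one-dimensional theory of Burq-Thomann-Tzvetkov \cite{BTT13}. One builds a local solution by contraction, compares it with the solutions of truncated equations, and iterates with the help of the truncated Gibbs measures. For large $p$ the contraction has to take place at regularity close to $1$. In \cite{De12} this is achieved by a $p$-linear estimate in $\cX^{\sigma,b}$ spaces, which rests on a Littlewood-Paley theory for the harmonic oscillator, Laguerre asymptotics, Gaussian hypercontractivity and a case analysis of frequencies. The later work of Latocca \cite{La20} on radial data with $p\leq1+4/d$ also starts from a local theory. The focusing measure was revisited by variational methods in \cite{RSTW22,DRTW23}.

We separate existence from regularity, using two observations.

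First, \emph{existence and uniqueness need no derivatives}. The difference of two solutions satisfies a linear equation with a potential of size $|u|^{p-1}$. By the Strichartz estimate, it is controlled at the $L^2$ level as soon as $u$ lies in a suitable $L^q_{t,x}$. For the truncated solutions this bound holds on any bounded time interval, by invariance of the truncated measure. Hence they form a Cauchy sequence in probability.

Second, \emph{smoothing becomes a linear estimate once the solution exists}. At each time the law of $u(t)$ has a density with respect to the Gaussian measure. So $|u|^{p-1}u$ has, as the Gaussian field does, half a derivative in a weighted $L^2$ space. The Duhamel integral gains almost another half by local smoothing. Correlations between different times never enter.

The closest precedent for the first observation is the work of Bourgain-Bulut \cite{BB14a,BB14b} on the ball, where invariance supplies a priori spacetime bounds and truncated solutions are compared directly. Invariance is also used without a local theory in \cite{BTT18}, to obtain weak solutions by compactness. Local smoothing was used for random data in \cite{BTT13}, inside the contraction argument, and its equivalence with weighted eigenfunction bounds is explained in Thomann \cite{Th09}. The combination of the lens transform with a monotone energy is taken from \cite{BTT13}. Working with the variance of the field instead of $L^p$ norms of eigenfunctions is in the spirit of \cite{DRTW23}. What we add is the reduction of the whole theorem to the two observations above, in particular the derivation of the $\cX^{\sigma,b}$ regularity from fixed-time laws.

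\subsection{Notations and preliminaries}\label{notation}

Let $\HH=-\Delta+|x|^2$. An orthonormal basis of radial eigenfunctions is
\[
e_k(x)=\pi^{-1/2}L_k(|x|^2)e^{-|x|^2/2},\qquad \HH e_k=\lambda_ke_k,\qquad\lambda_k=4k+2\quad(k\geq0),
\]
where $L_k$ is the Laguerre polynomial. The space $\cH^s$ consists of the radial distributions with $\|h\|_{\cH^s}^2=\sum_k\lambda_k^s|\langle h,e_k\rangle|^2<\infty$, and $\cH^{0-}=\bigcap_{\delta>0}\cH^{-\delta}$. We put $Dh=(\nabla h,xh)$, so that $\langle\HH h,h'\rangle=\langle Dh,Dh'\rangle$. By interpolation, $\cH^s\subset H^s$ for $0\leq s\leq1$. For $1<\ell<\infty$, the Sobolev and H\"older inequalities give $\cH^1\subset L^\ell$, and dually $L^\ell_{\mathrm{rad}}\subset\cH^{-1}$. The letter $N\geq2$ is always dyadic, and $\Pi_N$ is the orthogonal projection onto the span $V_N$ of $\{e_k:\lambda_k\leq N^2\}$.

Write $v_k(t)=\langle v(t),e_k\rangle$, and let a hat denote the unitary Fourier transform in time. The Bourgain norm is
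\[
\|v\|_{\cX^{\sigma,b}}^2=\|e^{\ii t\HH}v\|_{H^b(\R;\cH^\sigma)}^2=\sum_k\lambda_k^\sigma\int_\R\langle\tau+\lambda_k\rangle^{2b}|\widehat{v_k}(\tau)|^2\dd\tau .
\]
Likewise $\|v\|_{X^{\sigma,b}}=\|e^{-\ii t\Delta}v\|_{H^b(\R;H^\sigma)}$. The spaces of restrictions to $[-T,T]$ are $\cX^{\sigma,b,T}$ and $X^{\sigma,b,T}$. For a compact interval $J$ let
\[
S(J)=\mathcal{C}(J;L^2)\cap L^4(J\times\R^2),\qquad S_T=S([-T,T]),\qquad Q_T=[-T,T]\times\R^2.
\]

Throughout, $F(z)=|z|^{p-1}z$ and $q=\max(4,2p-2)$. The function $F$ is $\mathcal{C}^1$, and
\begin{equation}\label{lip}
|F(z)-F(z')|\lesssim(|z|+|z'|)^{p-1}|z-z'|.
\end{equation}
To treat (\ref{nlsh}) and (\ref{nls}) together we study
\begin{equation}\label{eq}
\ii\partial_tu=\HH u+a(t)F(u),\qquad u(0)=\varphi\in\cH^{-1},
\end{equation}
under one of two standing hypotheses:
\begin{itemize}
\item[(D)] $p>1$, and $a:\R\to[0,1]$ is absolutely continuous and nonincreasing in $|t|$, with $a(0)=1$;
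\item[(F)] $1<p<3$ and $a\equiv-1$.
\end{itemize}
A \emph{solution} on $[-T,T]$ is a radial $u\in L^q(Q_T)$ such that
\begin{equation}\label{duh}
u(t)-e^{-\ii t\HH}\varphi=-\ii\int_0^te^{-\ii(t-s)\HH}a(s)F(u(s))\dd s
\end{equation}
and the left side belongs to $S_T$. The integral converges in $\cH^{-1}$, because $F(u)\in L^{q/p}(Q_T)$ and $q>p$. Solutions of (\ref{nls}) are defined in the same way, with $-\Delta$ in place of $\HH$ and $a\equiv1$.

Implicit constants may depend on $p$, on fixed exponents and on the cutoff $\chi$ below, but never on $N$ or $k$.

\subsection{Main results and plan of the paper}

Let $g_k$ be independent complex Gaussians with density $\pi^{-1}e^{-|z|^2}$, and set
\[
f=\sum_{k\geq0}\lambda_k^{-1/2}g_ke_k,\qquad f_N=\Pi_Nf.
\]
Since $\E\|f\|_{\cH^{-\delta}}^2<\infty$ for $\delta>0$, we have $f\in\cH^{0-}$ almost surely. Let $\mu$ be the law of $f$ on $\cH^{-1}$. The renormalized mass
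\[
M(\varphi)=\lim_{N\to\infty}M_N(\varphi),\qquad M_N(\varphi)=\sum_{\lambda_k\leq N^2}\big(|\langle\varphi,e_k\rangle|^2-\lambda_k^{-1}\big),
\]
exists $\mu$-a.e., being a sum of independent centered variables with summable variances. As in \cite{De12}, the Gibbs measure is $\mathrm{d}\nu=\rho\dd\mu$, where
\begin{equation}\label{rho}
\rho(\varphi)=\begin{cases}\exp\big(-\frac2{p+1}\|\varphi\|_{L^{p+1}}^{p+1}\big)&\text{(defocusing case)},\\[3pt]
\chi(M(\varphi))\exp\big(\frac2{p+1}\|\varphi\|_{L^{p+1}}^{p+1}\big)&\text{(focusing case)}.\end{cases}
\end{equation}
Here $\chi\geq0$ is any continuous, compactly supported function equal to $1$ near $0$.

Call a pair $(\sigma,b)$ \emph{admissible} if
\[
\sigma\geq0,\quad b>\tfrac12,\quad\sigma+2b<2,\qquad \sigma=0\ \text{ if }p\leq2,\qquad\sigma\geq\tfrac{p-2}{p-1}\ \text{ if }p>3.
\]
This includes the exponents of \cite{De12}: $\sigma=0$ for $p<3$, or $\sigma<1$ close to $1$ for $p\geq3$, and then $b>\frac12$ close to $\frac12$.

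\begin{theorem}\label{main}
Consider (\ref{nlsh}) with the sign $+$ and $p>1$, or with the sign $-$ and $1<p<3$. Let $(\sigma,b)$ be admissible. Almost surely there is a global solution with $u(0)=f$ in
\[
\mathcal{Y}=e^{-\ii t\HH}f+\bigcap_{T>0}\cX^{\sigma,b,T},
\]
it is the only element of $\mathcal{Y}$ satisfying (\ref{duh}), and there are continuous embeddings
\[
\mathcal{Y}\subset e^{-\ii t\HH}f+\mathcal{C}(\R;\cH^\sigma)\subset\mathcal{C}(\R;\cH^{0-}).
\]
The measure $\nu$ is finite, nonzero and absolutely continuous with respect to $\mu$. On a set $\Sigma$ of full $\mu$ measure, the solution maps form a one-parameter group $\Phi_t:\Sigma\to\Sigma$ which preserves $\nu$ (for every $\chi$, in the focusing case).
\end{theorem}

\begin{theorem}\label{main2}
Let $p\geq3$ be real and let $(\sigma,b)$ be admissible. Almost surely, (\ref{nls}) has a unique global solution $U$ with $U(0)=f$ in
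\[
\mathcal{Z}=e^{\ii t\Delta}f+\bigcap_{T>0}X^{\sigma,b,T}\ \subset\ e^{\ii t\Delta}f+\mathcal{C}(\R;H^\sigma),
\]
and there are $g_\pm\in\cH^\sigma\subset H^\sigma$ such that $\|U(t)-e^{\ii t\Delta}(f+g_\pm)\|_{H^\sigma}\to0$ as $t\to\pm\infty$.
\end{theorem}

These contain Theorems 1.1 and 1.2 of \cite{De12}. No result of that paper is used. Apart from basic analysis, we quote the Strichartz estimate, two identities for Laguerre polynomials, Gaussian concentration and the lens identity. Each is stated where it is needed.

Section \ref{s:lin} collects the linear estimates, and Section \ref{s:gibbs} constructs $\nu$. Section \ref{s:smooth} proves smoothing for any process with suitable fixed-time laws. Section \ref{s:stab} contains the stability estimate, which is used in Section \ref{s:gwp} to construct the solution. Theorem \ref{main2} is proved in Section \ref{s:lens}, and the proof of Theorem \ref{main} ends in Section \ref{s:inv}.

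\section{Strichartz and eigenfunction estimates}\label{s:lin}

The first lemma is the classical Strichartz estimate. It follows from the dispersive bound $\|e^{-\ii t\HH}\|_{L^1\to L^\infty}\lesssim|t|^{-1}$ for $|t|\leq\pi/4$, given by Mehler's formula; see \cite{Ca02,KT98}.

\begin{lemma}\label{str}
Let $|J|\leq1$, $t_0\in J$ and
\[
w(t)=e^{-\ii(t-t_0)\HH}w_0-\ii\int_{t_0}^te^{-\ii(t-s)\HH}(G_1+G_2)(s)\dd s.
\]
Then $\|w\|_{S(J)}\lesssim\|w_0\|_{L^2}+\|G_1\|_{L^1(J;L^2)}+\|G_2\|_{L^{4/3}(J\times\R^2)}$. The same holds with $-\Delta$ in place of $\HH$.
\end{lemma}

The next facts are also standard, and we include the short proofs.

\begin{lemma}\label{xsb}
Let $(\sigma,b)$ be admissible.

(1) $\cX^{\sigma,b,T}$ embeds continuously in $\mathcal{C}([-T,T];\cH^\sigma)\cap S_T\cap L^q(Q_T)$. The same holds for $X^{\sigma,b,T}$, with $H^\sigma$ in place of $\cH^\sigma$.

(2) If $G\in L^1(\R;L^2)\cap\cX^{\sigma,b-1}$, then $\int_0^te^{-\ii(t-s)\HH}G(s)\dd s\in\cX^{\sigma,b,T}$ for all $T$.
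\end{lemma}

\begin{proof}
(1) Let $v\in\cX^{\sigma,b}$ and $y=e^{\ii t\HH}v$. Since $b>\frac12$, we have $\int\|\hat y(\tau)\|_{\cH^\sigma}\dd\tau\lesssim\|v\|_{\cX^{\sigma,b}}$, and
\[
v(t)=(2\pi)^{-1/2}\int_\R e^{\ii t\tau}e^{-\ii t\HH}\hat y(\tau)\dd\tau .
\]
This gives continuity in $\cH^\sigma$ and, by Lemma \ref{str}, the $S_T$ bound. If $p\leq3$ then $q=4$. If $p>3$ then $\sigma\geq1-2/q$, so $H^\sigma\subset L^q$. The proof for $X^{\sigma,b,T}$ is the same.

(2) Let $h=e^{\ii t\HH}G\in H^{b-1}(\R;\cH^\sigma)$ and $y=(1+\partial_t)^{-1}h\in H^b(\R;\cH^\sigma)$. Then $y$ is continuous and
\[
\int_0^th(s)\dd s=y(t)-y(0)+\int_0^ty(s)\dd s .
\]
The last two terms are $\mathcal{C}^1$ with values in $\cH^\sigma$, and $b<1$. So the right side is locally in $H^b(\R;\cH^\sigma)$.
\end{proof}

The following form of local smoothing is all we need to know about individual eigenfunctions.

\begin{lemma}\label{eig}
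For all $k\geq0$,
\[
\lambda_k^{-1}\big\||x|^{-1/2}De_k\big\|_{L^2}^2\leq\big\||x|^{-1/2}e_k\big\|_{L^2}^2\lesssim\lambda_k^{-1/2}\log\lambda_k .
\]
\end{lemma}

\begin{proof}
As a function of $r=|x|$, $e=e_k$ solves $e''+r^{-1}e'+(\lambda_k-r^2)e=0$. Multiplying by $2re'$ and integrating by parts, we find
\[
\int_0^\infty\big((e')^2+3r^2e^2\big)\dd r=\lambda_k\int_0^\infty e^2\dd r,
\]
which gives the first inequality. For the second, recall from \cite[(5.1.9) and (5.1.1)]{Sz75} that for $\alpha>-1$ the Laguerre polynomials $L_j^\alpha$ (with $L_j^0=L_j$) satisfy
\[
\sum_jL_j^\alpha(z)t^j=\frac{e^{-zt/(1-t)}}{(1-t)^{\alpha+1}},\qquad\int_0^\infty L_i^\alpha L_j^\alpha z^\alpha e^{-z}\dd z=\frac{\Gamma(j+\alpha+1)}{j!}\delta_{ij}.
\]
Write $(1-t)^{-1/2}=\sum_jc_jt^j$, so that $c_j=\Gamma(j+\frac12)/(\sqrt\pi\,j!)\sim(j+1)^{-1/2}$. The first identity gives $L_k=\sum_{j\leq k}c_{k-j}L_j^{-1/2}$, and the second then gives
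\[
\big\||x|^{-1/2}e_k\big\|_{L^2}^2=\int_0^\infty L_k(z)^2z^{-1/2}e^{-z}\dd z=\sqrt\pi\sum_{j=0}^kc_{k-j}^2c_j\lesssim\frac{\log(k+2)}{(k+1)^{1/2}}.\qedhere
\]
\end{proof}

\section{Construction of the Gibbs measure}\label{s:gibbs}

We shall often use that the $L^m(\Omega)$ norm of a centered Gaussian variable is at most $C_m$ times its standard deviation. The standard deviation of $f(x)$ is
\[
\gamma(x)=\Big(\sum_k\lambda_k^{-1}e_k(x)^2\Big)^{1/2}.
\]

\begin{lemma}\label{var}
We have $\gamma\in L^\ell(\R^2)$ for $2<\ell<\infty$. Moreover, for $x\neq0$,
\begin{equation}\label{varN}
\E|f(x)-f_N(x)|^2+N^{-2}\,\E|Df_N(x)|^2\lesssim(N|x|)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
For a finite set $K$ of indices and a linear functional $\Lambda$, Cauchy-Schwarz gives
\begin{equation}\label{dual}
\sum_{k\in K}\lambda_k^{-1}|\Lambda e_k|^2=\sup\big\{|\Lambda h|^2:h\in\operatorname{span}(e_k)_{k\in K},\ \|Dh\|_{L^2}\leq1\big\}.
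\end{equation}
So it suffices to bound $h(x)$ and $Dh(x)$ for such $h$. We have
\[
r^2|h(r)|^2\leq2\int_r^\infty|sh|\,|h'|\,s\dd s\lesssim1,\qquad|h(r)-h(1)|\leq\int_r^1|h'|\dd s\lesssim|\log r|^{1/2}\quad(r<1).
\]
Thus $\gamma\lesssim|x|^{-1}$ for $|x|\geq1$ and $\gamma\lesssim1+|\log|x||^{1/2}$ for $|x|<1$, proving the first claim.

Integrating in the same way along rays gives Strauss' inequality \cite{St77}
\[
|x|\,|\psi(x)|^2\lesssim\|\psi\|_{L^2}\|\nabla\psi\|_{L^2}
\]
for every vector-valued Schwartz function $\psi$ with $|\psi|$ radial. If $h\perp V_N$, then $\|h\|_{L^2}\leq N^{-1}$, so $|h(x)|^2\lesssim(N|x|)^{-1}$. If $h\in V_N$, then $\|\HH h\|_{L^2}\leq N$. The identity
\[
\|\nabla^2h\|_{L^2}^2+2\big\||x|\nabla h\big\|_{L^2}^2+\big\||x|^2h\big\|_{L^2}^2=\|\HH h\|_{L^2}^2+4\|h\|_{L^2}^2
\]
shows that $\|\nabla Dh\|_{L^2}\lesssim N$, and the choice $\psi=Dh$ gives $|Dh(x)|^2\lesssim N|x|^{-1}$. Now apply (\ref{dual}) to $h(x)$ and to each component of $Dh(x)$.
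\end{proof}

\begin{corollary}\label{conv}
For $2<\ell<\infty$ and $1\leq m<\infty$, $f_N\to f$ in $L^m(\Omega;L^\ell)$. Moreover the truncation error
\[
\mathcal{R}_N(\varphi)=\Pi_NF(\Pi_N\varphi)-F(\varphi)
\]
satisfies $\E\|\mathcal{R}_N(f)\|_{L^2}^2\to0$.
\end{corollary}

\begin{proof}
We may take $m\geq\ell$. For $N'>N$, Minkowski's inequality gives
\[
\|f_{N'}-f_N\|_{L^m(\Omega;L^\ell)}\lesssim\Big\|\Big(\sum_{\lambda_k>N^2}\lambda_k^{-1}e_k^2\Big)^{1/2}\Big\|_{L^\ell},
\]
which tends to $0$ by dominated convergence. Taking $\ell=2p$ and using (\ref{lip}), we get $F(f_N)\to F(f)$ in $L^2(\Omega;L^2)$. Finally,
\[
\|\mathcal{R}_N(f)\|_{L^2}\leq\|F(f_N)-F(f)\|_{L^2}+\|(1-\Pi_N)F(f)\|_{L^2},
\]
and the last term tends to $0$ in $L^2(\Omega)$ by dominated convergence.
\end{proof}

Define $\rho_N(\varphi)$ by (\ref{rho}), with $M_N(\varphi)$ and $\|\Pi_N\varphi\|_{L^{p+1}}$ in place of $M(\varphi)$ and $\|\varphi\|_{L^{p+1}}$, and let $\mathrm{d}\nu_N=\rho_N\dd\mu$. The defocusing formula is used under (D) and the focusing one under (F).

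\begin{proposition}\label{gibbs}
For every $m<\infty$, $\rho_N\to\rho$ in $L^m(\mu)$. The measure $\nu$ is finite and nonzero.
\end{proposition}

\begin{proof}
By Corollary \ref{conv}, $\rho_N\to\rho$ in measure, so for the convergence it suffices to bound $\rho_N$ uniformly in every $L^m(\mu)$. In the defocusing case $\rho_N\leq1$. In the focusing case let $\ell=p+1\in(2,4)$ and $\operatorname{supp}\chi\subset[-\beta,\beta]$. As $\ell<4$, it is enough to prove that for large $R$, uniformly in $N$,
\begin{equation}\label{tail}
\PP\big(M_N(f)\leq\beta,\ \|f_N\|_{L^\ell}>R\big)\leq e^{-cR^4}.
\end{equation}

For $A\geq2$ we have $\mathbf{1}_{M_N\leq\beta}\leq e^{A\beta}e^{-AM_N}$. Multiplying the law of $f_N$ by $e^{-AM_N}$ gives $Z_A$ times the law of
\[
f_N^A=\sum_{\lambda_k\leq N^2}(\lambda_k+A)^{-1/2}g_ke_k,\qquad\text{where}\quad Z_A=\prod_{\lambda_k\leq N^2}\frac{e^{A/\lambda_k}}{1+A/\lambda_k}.
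\]
Since $y-\log(1+y)\leq\min(y,y^2)$ for $y\geq0$, we have $\log Z_A\lesssim A\log A$. So the probability in (\ref{tail}) is at most $e^{CA\log A}\,\PP(\|f_N^A\|_{L^\ell}>R)$.

Gaussian concentration \cite[Theorem 5.6]{BLM13} states that an $L$-Lipschitz function of a standard Gaussian vector exceeds its mean by $y>0$ with probability at most $e^{-y^2/(2L^2)}$. We apply it to $\|f_N^A\|_{L^\ell}$. The mean is $\lesssim\|\gamma\|_{L^\ell}$, because $f_N^A(x)$ has variance at most $\gamma(x)^2$. The Lipschitz constant in $g=(g_k)_{\lambda_k\leq N^2}$ is $\lesssim A^{-1/\ell}$, because the Gagliardo-Nirenberg inequality gives
\[
\|f_N^A\|_{L^\ell}\lesssim\|f_N^A\|_{L^2}^{2/\ell}\|\nabla f_N^A\|_{L^2}^{1-2/\ell}\leq A^{-1/\ell}|g|.
\]
Hence, for large $R$, the probability in (\ref{tail}) is at most $\exp(CA\log A-cR^2A^{2/\ell})$. The choice $A=R^\ell$ proves (\ref{tail}).

In the defocusing case $\rho>0$ a.e. In the focusing case, given $\epsilon>0$, the independent events $|M_N|<\epsilon$ and $|M-M_N|<\epsilon$ both have positive probability for large $N$. Thus $\chi(M)=1$ with positive probability, and $\nu\neq0$.
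\end{proof}

\section{Nonlinear smoothing in $\cX^{\sigma,b}$ spaces}\label{s:smooth}

The process in the next proposition need not solve any equation.

\begin{proposition}\label{smooth}
Let $u$ be a measurable map from $(\cH^{-1},\nu)$ to $\mathcal{C}([-T,T];\cH^{-1})$. Assume that
\begin{equation}\label{dom}
\int\Psi(u(t))\dd\nu\lesssim\|\Psi\|_{L^2(\mu)}
\end{equation}
for all $|t|\leq T$ and all Borel $\Psi:\cH^{-1}\to[0,\infty]$. If $(\sigma,b)$ is admissible, then $G=\mathbf{1}_{[-T,T]}\,aF(u)$ belongs to $L^2_{t,x}\cap\cX^{\sigma,b-1}$, $\nu$-almost everywhere.
\end{proposition}

\begin{proof}
Taking $\Psi=\|\cdot\|_{L^{2p}}^{2p}$ and using Corollary \ref{conv}, we get $G\in L^2_{t,x}\subset\cX^{0,b-1}$ a.e. This settles the case $p\leq2$, so assume $p>2$.

Fix $N$ and let $B_N=\{k:N^2/4<\lambda_k\leq N^2\}$. These sets partition the indices. For $\varphi\in L^{2p}$ and $k\in B_N$, define the vector-valued functions
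\begin{align*}
W_N(\varphi)&=|x|^{1/2}\big(F(\varphi)-F(\Pi_N\varphi),\ N^{-1}D[F(\Pi_N\varphi)]\big),\\
\psi_k&=|x|^{-1/2}\big(e_k,\ N\lambda_k^{-1}De_k\big).
\end{align*}
Since $\lambda_k\langle F(\Pi_N\varphi),e_k\rangle=\langle D[F(\Pi_N\varphi)],De_k\rangle$, we have
\begin{equation}\label{pair}
\langle F(\varphi),e_k\rangle=\langle W_N(\varphi),\psi_k\rangle,\qquad\|\psi_k\|_{L^2}^2\lesssim N^{-1}\log N,
\end{equation}
where the bound is Lemma \ref{eig}.

Next we estimate $W_N$ on the Gaussian field. By (\ref{lip}) and the chain rule,
\[
|W_N(f)|\lesssim|x|^{1/2}(|f|+|f_N|)^{p-1}\big(|f-f_N|+N^{-1}|Df_N|\big).
\]
H\"older's inequality in $\Omega$ and (\ref{varN}) give $\|W_N(f)(x)\|_{L^4(\Omega)}\lesssim N^{-1/2}\gamma(x)^{p-1}$. As $2p-2>2$, Minkowski's inequality and Lemma \ref{var} yield
\[
\big(\E\|W_N(f)\|_{L^2}^4\big)^{1/2}\lesssim N^{-1}\int_{\R^2}\gamma^{2p-2}\dd x\lesssim N^{-1}.
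\]
Put $w_N(t)=\mathbf{1}_{[-T,T]}(t)\,a(t)W_N(u(t))$. Then (\ref{dom}) with $\Psi=\|W_N(\cdot)\|_{L^2}^2$ gives
\begin{equation}\label{wN}
\int\|w_N\|_{L^2_{t,x}}^2\dd\nu\lesssim TN^{-1}.
\end{equation}

The rest is deterministic. By (\ref{pair}), $\widehat{G_k}(\tau)=\langle\widehat{w_N}(\tau),\psi_k\rangle$ for $k\in B_N$. There are at most $N^2$ such $k$, the $\lambda_k$ are spaced by $4$, and $-1<2b-2<0$. Therefore $\sum_{k\in B_N}\langle\tau+\lambda_k\rangle^{2b-2}\lesssim N^{4b-2}$ uniformly in $\tau$. By Cauchy-Schwarz in $x$ and Plancherel in $t$,
\[
\sum_{k\in B_N}\lambda_k^\sigma\int_\R\langle\tau+\lambda_k\rangle^{2b-2}|\widehat{G_k}(\tau)|^2\dd\tau\lesssim N^{2\sigma}\cdot N^{4b-2}\cdot N^{-1}\log N\cdot\|w_N\|_{L^2_{t,x}}^2 .
\]
Summing over dyadic $N$ and using (\ref{wN}), we conclude that
\[
\int\|G\|_{\cX^{\sigma,b-1}}^2\dd\nu\lesssim T\sum_NN^{2(\sigma+2b-2)}\log N<\infty.\qedhere
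\]
\end{proof}

\section{Stability and uniqueness}\label{s:stab}

Since $p-1\leq q/2$, (\ref{lip}) gives $|F(u_1)-F(u_2)|\lesssim(1+V)|u_1-u_2|$ with $V=|u_1|^{q/2}+|u_2|^{q/2}$. So we can write $a(F(u_1)-F(u_2))=G_1+G_2$, where $|G_1|\lesssim|u_1-u_2|$ and $|G_2|\lesssim V|u_1-u_2|$. By H\"older's inequality, on any interval $J$,
\begin{equation}\label{split}
\|G_1\|_{L^1(J;L^2)}+\|G_2\|_{L^{4/3}(J\times\R^2)}\lesssim\big(|J|+\|V\|_{L^2(J\times\R^2)}\big)\|u_1-u_2\|_{S(J)} .
\end{equation}

\begin{proposition}\label{stab}
Suppose that $\|u_1\|_{L^q(Q_T)},\|u_2\|_{L^q(Q_T)}\leq R$, and that $w=u_1-u_2$ belongs to $S_T$ and satisfies
\[
w(t)=-\ii\int_0^te^{-\ii(t-s)\HH}\big[a(F(u_1)-F(u_2))+E\big](s)\dd s .
\]
Then $\|w\|_{S_T}\leq C(R,T)\|E\|_{L^1([-T,T];L^2)}$. In particular, (\ref{eq}) has at most one solution on $[-T,T]$. The same holds with $-\Delta$ in place of $\HH$.
\end{proposition}

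\begin{proof}
Fix a small $\epsilon>0$, depending only on $p$. Since $\|V\|_{L^2(Q_T)}\leq2R^{q/2}$, we can divide $[0,T]$ into $O(1+T+R^q)$ intervals $J=[t_j,t_{j+1}]$ with $|J|+\|V\|_{L^2(J\times\R^2)}\leq\epsilon$. On each of them, Lemma \ref{str} and (\ref{split}) give
\[
\|w\|_{S(J)}\leq C\|w(t_j)\|_{L^2}+C\epsilon\|w\|_{S(J)}+C\|E\|_{L^1(J;L^2)} .
\]
Absorb the middle term and iterate from $w(0)=0$. Negative times are treated in the same way.
\end{proof}

\section{Global well-posedness}\label{s:gwp}

For $\varphi\in\cH^{-1}$, let $u_N$ solve the truncated problem
\begin{equation}\label{trunc}
\ii\partial_tu_N=\HH u_N+a(t)\Pi_NF(\Pi_Nu_N),\qquad u_N(0)=\varphi .
\end{equation}
The modes outside $V_N$ evolve linearly. On $V_N$, (\ref{trunc}) is a Hamiltonian ODE whose vector field is $\mathcal{C}^1$ in the unknown, with Hamiltonian
\[
\mathcal{E}(t,h)=\langle\HH h,h\rangle+\frac{2a(t)}{p+1}\|h\|_{L^{p+1}}^{p+1}.
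\]
It conserves $\|h\|_{L^2}$, so it is globally solvable. Thus $v_N=u_N-e^{-\ii t\HH}\varphi$ takes values in $V_N$, and $\varphi\mapsto v_N$ is continuous from $\cH^{-1}$ to $S_T$.

\begin{lemma}\label{law}
Let $t\in\R$ and let $\Psi\geq0$ be Borel. Then
\begin{alignat}{2}
\int\Psi(u_N(t))\dd\nu_N&=\int\Psi\dd\nu_N&\qquad&\text{if $a$ is constant},\label{law1}\\
\int\Psi(u_N(t))\dd\nu_N&\leq\int\Psi\dd\mu&&\text{under (D)}.\label{law2}
\end{alignat}
In all cases the left side is $\lesssim\|\Psi\|_{L^2(\mu)}$, uniformly in $N$ and $t$.
\end{lemma}

\begin{proof}
The measure $\nu_N$ is a product. The factor on the modes outside $V_N$ is Gaussian and is preserved by $e^{-\ii t\HH}$, by rotation invariance of the $g_k$. The factor on $V_N$ has Lebesgue density $c_Ne^{-\mathcal{E}(0,h)}$, multiplied by $\chi(M_N(h))$ under (F). The flow on $V_N$ preserves $M_N$ and, by Liouville's theorem, Lebesgue measure. Along it,
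\[
\frac{\mathrm{d}}{\mathrm{d}t}\mathcal{E}(t,h(t))=\frac{2a'(t)}{p+1}\|h(t)\|_{L^{p+1}}^{p+1}.
\]
For constant $a$ this proves (\ref{law1}). Under (D) it gives
\[
\mathcal{E}(0,h(0))\geq\mathcal{E}(t,h(t))\geq\langle\HH h(t),h(t)\rangle .
\]
Since $c_Ne^{-\langle\HH h,h\rangle}$ is the density of $f_N$, the change of variables $h(0)\mapsto h(t)$ proves (\ref{law2}). The last claim follows from Cauchy-Schwarz and Proposition \ref{gibbs}.
\end{proof}

\begin{proposition}\label{exist}
Fix $T>0$. The maps $v_N$ converge in $\nu$-measure to a Borel map $v:\cH^{-1}\to S_T$. For $\nu$-a.e.\ $\varphi$, the function $u=e^{-\ii t\HH}\varphi+v$ is a solution of (\ref{eq}) on $[-T,T]$. For $|t|\leq T$, (\ref{law1}) and (\ref{law2}) remain true with $(u,\nu)$ in place of $(u_N,\nu_N)$. In particular (\ref{dom}) holds.
\end{proposition}

\begin{proof}
Let $\epsilon_N=\|\mathcal{R}_N(u_N)\|_{L^1([-T,T];L^2)}$. Apply Lemma \ref{law} to $\Psi=\|\cdot\|_{L^q}^q$ and to $\Psi=\|\mathcal{R}_N(\cdot)\|_{L^2}$, both set equal to $+\infty$ where undefined, and integrate in $t$. By Corollary \ref{conv},
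\[
\int\|u_N\|_{L^q(Q_T)}^q\dd\nu_N\lesssim T,\qquad\int\epsilon_N\dd\nu_N\to0 .
\]
Since $\nu_N\to\nu$ in total variation, it follows that $\epsilon_N\to0$ in $\nu$-measure and that
\begin{equation}\label{tight}
\limsup_{N\to\infty}\nu\big(\|u_N\|_{L^q(Q_T)}>R\big)\lesssim TR^{-q}.
\end{equation}

Whenever these norms are finite, (\ref{trunc}) can be written as
\begin{equation}\label{duhN}
v_N(t)=-\ii\int_0^te^{-\ii(t-s)\HH}a\big[F(u_N)+\mathcal{R}_N(u_N)\big](s)\dd s .
\end{equation}
All the $u_N$ have the same initial value, so $u_N-u_{N'}=v_N-v_{N'}\in S_T$. If $u_N$ and $u_{N'}$ both have $L^q(Q_T)$ norm at most $R$, Proposition \ref{stab} gives
\[
\|v_N-v_{N'}\|_{S_T}\leq C(R,T)(\epsilon_N+\epsilon_{N'}).
\]
Hence $\limsup_{N,N'\to\infty}\nu(\|v_N-v_{N'}\|_{S_T}>\eta)\lesssim TR^{-q}$ for all $\eta,R>0$. Letting $R\to\infty$, we see that $(v_N)$ is Cauchy in measure with values in the separable Banach space $S_T$. Let $v$ be its limit.

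Pass to a subsequence along which $v_N\to v$ in $S_T$ and $\epsilon_N\to0$, $\nu$-a.e. By (\ref{tight}) and Fatou's lemma, $\liminf_N\|u_N\|_{L^q(Q_T)}<\infty$ along this subsequence, $\nu$-a.e. Fix such a $\varphi$, and a further subsequence on which $u_N$ is bounded in $L^q(Q_T)$. As $u_N-u\to0$ in $S_T$, we get $u\in L^q(Q_T)$. By (\ref{split}) and Lemma \ref{str} we may then pass to the limit in (\ref{duhN}), which gives (\ref{duh}).

Finally, $u_N(t)\to u(t)$ in $\cH^{-1}$ in $\nu$-measure, and $\nu_N\to\nu$ in total variation. So (\ref{law1}) and (\ref{law2}) pass to the limit for bounded continuous $\Psi\geq0$. They extend to Borel $\Psi$ because finite Borel measures on a metric space are regular. Since $\rho\in L^2(\mu)$, (\ref{dom}) follows.
\end{proof}

\begin{proposition}\label{global}
Assume (D) or (F), and let $(\sigma,b)$ be admissible. For $\mu$-a.e.\ $\varphi$, (\ref{eq}) has a global solution in $e^{-\ii t\HH}\varphi+\bigcap_{T>0}\cX^{\sigma,b,T}$. It is the only element of this space satisfying (\ref{duh}).
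\end{proposition}

\begin{proof}
By Propositions \ref{exist} and \ref{smooth} and Lemma \ref{xsb}(2), for $\nu$-a.e.\ $\varphi$ and every integer $T$ there is a solution on $[-T,T]$ with $u-e^{-\ii t\HH}\varphi\in\cX^{\sigma,b,T}$. These solutions are consistent by Proposition \ref{stab}. Under (D), $\nu$ and $\mu$ have the same null sets. Under (F), use cutoffs $\chi_n$ equal to $1$ on $[-n,n]$. The corresponding sets $\{\rho>0\}$ cover $\mu$-almost every $\varphi$, because $M$ is finite a.e.

Let $u'$ be another element of the affine space. By Lemma \ref{xsb}(1), $u'-u\in S_T\cap L^q(Q_T)$, so $u'\in L^q(Q_T)$. If $u'$ satisfies (\ref{duh}), it is therefore a solution, and $u'=u$ by Proposition \ref{stab}.
\end{proof}

With $a\equiv\pm1$ this is the well-posedness part of Theorem \ref{main}. The embeddings of $\mathcal{Y}$ follow from Lemma \ref{xsb}(1) and $f\in\cH^{0-}$.

\section{Passing to NLS without harmonic potential}\label{s:lens}

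For $|t|<\pi/4$, put $s=\frac12\tan2t$ and define the lens transform
\[
\mathcal{L}_th(x)=\frac1{\cos2t}\,h\Big(\frac x{\cos2t}\Big)e^{-\frac{\ii}2|x|^2\tan2t}.
\]
It satisfies $\mathcal{L}_te^{\ii s\Delta}=e^{-\ii t\HH}$ on $\mathcal{S}'(\R^2)$; see \cite{Ta09} or \cite[Section 10]{BTT13}. Directly from the definitions, $\mathcal{L}_tF(h)=(\cos2t)^{p-1}F(\mathcal{L}_th)$ and $\mathrm{d}s=(\cos2t)^{-2}\dd t$.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $a(t)=(\cos2t)^{p-3}$ for $|t|<\pi/4$, extended continuously by constants. Since $p\geq3$, hypothesis (D) holds. Let $u$ be the solution with datum $f$ given by Proposition \ref{global}. Its profile $y(t)=e^{\ii t\HH}u(t)-f$ is locally in $H^b(\R;\cH^\sigma)$, and in particular is continuous in $\cH^\sigma$.

Define $U(s)=\mathcal{L}_t^{-1}u(t)$ for $s\in\R$, where $t=t(s)=\frac12\arctan2s$. Then $U\in L^q(Q_T)$ for every $T$, and the identities above give
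\[
e^{-\ii s\Delta}U(s)=f+y(t),\qquad e^{-\ii s\Delta}F(U(s))\dd s=a(t)e^{\ii t\HH}F(u(t))\dd t .
\]
So (\ref{duh}) becomes the Duhamel formula for (\ref{nls}). A smooth invertible change of the time variable preserves local $H^b$ regularity for $0\leq b\leq1$, by interpolation between $L^2$ and $H^1$. As $\cH^\sigma\subset H^\sigma$, we get $U\in\mathcal{Z}$. The embedding of $\mathcal{Z}$ is Lemma \ref{xsb}(1). Uniqueness in $\mathcal{Z}$ follows as in Proposition \ref{global}, from the versions of Lemma \ref{xsb}(1) and Proposition \ref{stab} for $-\Delta$. Finally, with $g_\pm=y(\pm\pi/4)$,
\[
\|U(s)-e^{\ii s\Delta}(f+g_\pm)\|_{H^\sigma}=\|y(t(s))-y(\pm\pi/4)\|_{H^\sigma}\to0\qquad(s\to\pm\infty).\qedhere
\]
\end{proof}

\section{Invariance of the Gibbs measure}\label{s:inv}

Let $a\equiv\pm1$. Define $\Sigma$ to be the set of $\varphi\in\cH^{0-}$ for which (\ref{eq}) has a global solution $u$ with $v=u-e^{-\ii t\HH}\varphi\in\bigcap_{T>0}\cX^{\sigma,b,T}$, and put $\Phi_t\varphi=u(t)$. This is well defined by Proposition \ref{stab}. The set $\Sigma$ does not depend on $\chi$, and its complement is $\mu$-null by Proposition \ref{global}.

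If $\varphi\in\Sigma$ and $t_0\in\R$, then $v(t_0)\in\cH^\sigma$, so $u(t_0)\in\cH^{0-}$. Moreover
\[
u(t_0+t)-e^{-\ii t\HH}u(t_0)=v(t_0+t)-e^{-\ii t\HH}v(t_0)\in\bigcap_{T>0}\cX^{\sigma,b,T}.
\]
Thus $u(t_0+\cdot)$ is a solution of the required kind with datum $u(t_0)$. Hence $\Phi_{t_0}\varphi\in\Sigma$, and $\Phi_t\Phi_{t_0}=\Phi_{t+t_0}$ by uniqueness. So the $\Phi_t$ form a group of bijections of $\Sigma$.

By uniqueness again, $\Phi_t$ agrees $\nu$-a.e.\ with the Borel map $\varphi\mapsto u(t)$ of Proposition \ref{exist}. By (\ref{law1}) for $(u,\nu)$, this map pushes $\nu$ forward to $\nu$. Therefore, for every $\nu$-measurable $E\subset\Sigma$, the set $\Phi_t(E)=\Phi_{-t}^{-1}(E)$ is $\nu$-measurable and $\nu(\Phi_t(E))=\nu(E)$. Together with Propositions \ref{gibbs} and \ref{global}, this completes the proof of Theorem \ref{main}. \qed

\begin{remark}
The argument relies on the Gibbs measure from the start. Unlike \cite{De12}, it does not produce a local contraction mapping, which neither theorem requires.
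\end{remark}

\end{document}
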